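\documentclass[leqno,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sB}{\mathscr B}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
\newcommand{\sW}{\mathscr W}
\newcommand{\CR}{\mathscr{CR}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\rd}{\mathrm d}
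\newcommand{\eps}{\varepsilon}
\newcommand{\dzb}{\partial_{\bar z}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{Finiteness of wall-crossing for real Cauchy--Riemann operators in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Counts of pseudo-holomorphic curves in symplectic Calabi--Yau $3$--folds can jump when the normal Cauchy--Riemann operator of a curve acquires a kernel on a branched cover. This article proves that, for every $k$, the operators for which this happens on a cover of degree at most $k$ and of any genus form a closed set which is a smooth hypersurface away from codimension two. In particular, a generic path crosses it finitely often. Doan and Walpuski had established this finiteness for $k=2$. The result is applied to paths of almost complex structures. Finiteness is shown to fail, both locally and globally, if the degree is not bounded.
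\end{abstract}

\section{Introduction}

\subsection{Rigidity of pseudo-holomorphic curves}

Let $(X,\omega)$ be a closed symplectic Calabi--Yau $3$--fold, and $\sJ(X,\omega)$ the space of smooth almost complex structures tamed by $\omega$. The normal bundle of an embedded $J$--holomorphic curve $C$ carries a real Cauchy--Riemann operator $\fd$ of index zero. The operator, or the curve, is \textbf{$k$--rigid} if $\ker\pi^*\fd=0$ for every holomorphic branched cover $\pi\colon\tilde C\to C$ of degree at most $k$. Where $k$--rigidity fails, embedded curves can be born from multiple covers of $C$. To define an invariant by counting embedded curves, as in \cite{Tau96,BS21}, one therefore has to control how often this happens along a path.

Wendl \cite{Wen23} proved that the failure of rigidity has codimension one. His strata are countable in number and need not be closed, so the crossing times might accumulate. Doan and Walpuski \cite[\S1.2]{DW24} conjectured that a generic path has finitely many crossings, and proved a local version of this for $k=2$. Their proof applies Allard's theorem to the embedded curve defined by a typical kernel element on a double cover. They point out at the end of \cite[\S3]{DW24} that this argument breaks down in higher degree, and leave that case open.

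\subsection{Regularity of the wall}

Let $C$ be a closed connected Riemann surface and $V\to C$ a complex vector bundle with
\begin{equation}\label{CY}
  m:=\rk_\C V\geq2\qquad\text{and}\qquad 2\deg V+m\chi(C)=0.
\end{equation}
(The index computations in \cite{DW24} also require $m\geq 2$.) Write $\CR(V)$ for the affine space of real Cauchy--Riemann operators on $V$ with smooth coefficients, $\sW_k$ for the subset of those which are not $k$--rigid, and $\sW_\infty:=\bigcup_k\sW_k$. A \textbf{Floer space} is a separable Banach space included continuously and densely in a space of smooth sections. \textbf{Generic} means belonging to a comeager set.

\begin{definition}
  A subset of a separable Banach manifold has \textbf{codimension at least $c$} if it is covered by the images of countably many $C^1$ Fredholm maps of index at most $-c$ with separable domains. The \textbf{singular set} of a closed subset $\sW$ consists of the points of $\sW$ near which it is not a smooth hypersurface. If this has codimension at least two, then $\sW$ is a \textbf{regular wall}.
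\end{definition}

\begin{theorem}[see Section~\ref{S:wall}]\label{A}
  Assume \eqref{CY}. For every $k\in\N$ the following hold:
  \begin{enumerate}
  \item If $\sP\subset\CR(V)$ is an affine subspace modelled on a Floer space, then $\sW_k\cap\sP$ is a regular wall in $\sP$.
  \item There is a $C^\infty$--open and dense set of smooth paths $[0,1]\to\CR(V)$ each of which meets $\sW_k$ at only finitely many times.
  \end{enumerate}
\end{theorem}

Regular walls are a variant of the proper walls of \cite{DW24}. The singular set is closed, whereas the exceptional set of a proper wall need not be. On the other hand, it is only covered by Fredholm maps and not parametrised by them exactly; this makes no difference for generic paths.

There are two possible sources of accumulation. The first is that the genus of the cover is unbounded. Zhang \cite{Zha26} recently bounded the genus of simple pseudo-holomorphic curves in terms of their area, and a short argument suffices in the present linear setting (Corollary~\ref{genus}). The second source is the collision of branch points. The main work of this article is to prove that collisions have codimension two (Theorem~\ref{collision}).

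When branch points collide, an irreducible local system can become reducible, and the naive limit of a kernel element sees only part of it. In the spirit of limit linear series \cite{EH86}, the kernel elements are renormalised by unbounded automorphisms of the limiting local system. The new limit sees the whole local system, so transversality applies to it, but it has poles. Its Laurent coefficients lie in the frontier of a set which is definable in an o-minimal structure. A frontier has smaller dimension than the set itself, and this supplies the missing codimension.

\subsection{Paths of almost complex structures}

For a path $\mathbf J=(J_t)_{t\in[0,1]}$ in $\sJ(X,\omega)$ and $A\in H_2(X;\Z)$, let $\sW_{A,k}(\mathbf J)$ be the set of pairs $(t,C)$ such that $C$ is a connected embedded $J_t$--holomorphic curve in the class $A$, of any genus, which is not $k$--rigid.

\begin{theorem}[see Section~\ref{S:paths}]\label{B}
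  For a generic smooth path $\mathbf J$ and all $A$ and $k$ the following hold:
  \begin{enumerate}
  \item $\sW_{A,k}(\mathbf J)$ is closed and discrete in the moduli space of embedded curves over $\mathbf J$.
  \item Every sequence of distinct elements of $\sW_{A,k}(\mathbf J)$ has a subsequence which converges, as currents, to an embedded curve with multiplicity at least two. In particular, $\sW_{A,k}(\mathbf J)$ is finite if $A$ is primitive.
  \end{enumerate}
\end{theorem}

The range $k<\infty$ in these theorems is optimal.

\begin{theorem}[see Section~\ref{S:infinite}]\label{C}
  \leavevmode
  \begin{enumerate}
  \item If $C$ has genus at least two, then there is a non-empty open set of smooth paths in $\CR(V)$ whose generic member meets $\sW_\infty$ at infinitely many times.
  \item For every closed symplectic Calabi--Yau $3$--fold there are a class $A$ and a non-empty open set of smooth paths in $\sJ(X,\omega)$ whose generic member $\mathbf J$ has the property that infinitely many times occur in $\bigcup_k\sW_{A,k}(\mathbf J)$.
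  \end{enumerate}
\end{theorem}

Thus the conjecture of \cite{DW24} is false if it is read literally, with no bound on the degree. The form of it needed for counting curves is that each $\sW_{A,k}(\mathbf J)$ is finite. Theorem~\ref{B} proves this for primitive $A$ and every $k$. For divisible $A$ it leaves one scenario, accumulation along curves which themselves collapse to a multiple cover. This article does not exclude that scenario.

\section{Branched local systems}

This section expresses $k$--rigidity in terms of local systems, following \cite{Wen23,DW23}, and proves the a priori estimates. From now on \eqref{CY} is assumed. Dimensions and unadorned tensor products are real. For the sake of Theorem~\ref{B}, the complex structure of $C$ may vary in a smooth finite-dimensional family $\sT$. Convergence of operators means convergence in $\sT$ together with $C^\infty$ convergence of the coefficients.

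\subsection{Full solutions}

\begin{definition}
  A \textbf{branched local system} is a non-zero local system $L$ of finite-dimensional real vector spaces, with finite monodromy group, over the complement of a finite set $P\subset C$.
  \begin{enumerate}
  \item For $p\in P$, $\kappa_p$ is the codimension of the subspace fixed by the monodromy around $p$, and $\Br(L):=\{p:\kappa_p>0\}$. Whenever convenient, $L$ is extended over $P\setminus\Br(L)$.
  \item $L$ has \textbf{degree at most $k$} if its fibre is spanned by monodromy orbits of size at most $k$.
  \item A \textbf{solution} is a section $s$ of $V\otimes L$ over $C\setminus P$ annihilated by the twisted operator $\fd^L$. The space of bounded solutions is denoted by $\ker\fd^L$.
  \item A solution is \textbf{full} if $\lambda(s)\not\equiv0$ for every non-zero local flat section $\lambda$ of $L^*$.
  \end{enumerate}
\end{definition}

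No metric on $L$ is fixed. Flat metrics exist, and any two differ by an element of $\Aut(L)$. By unique continuation, $s$ is full if and only if it does not take values in $V\otimes L'$ for a proper subsystem $L'$. In particular, $\Aut(L)$ acts freely on full solutions.

Bounded solutions extend smoothly over the branched cover which trivialises $L$, and $\ker\pi^*\fd=\ker\fd^{\pi_*\R}$. The property of having degree at most $k$ passes to summands. An irreducible $L$ has it if and only if it is a summand of some $\pi_*\R$ with $\deg\pi\leq k$. Hence
\[
  \fd\in\sW_k\iff\ker\fd^L\neq0\text{ for some $L$ of degree at most $k$},
\]
and $L$ may be taken to be irreducible. In that case its monodromy group embeds in $S_k$, so only finitely many groups $G\subset\mathrm{GL}(\rk L,\R)$ occur, up to conjugacy.

\subsection{A priori estimates}

The following computation is the source of all the estimates in this section; compare \cite[Lemma 2.1]{Zha26}.

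\begin{lemma}\label{log}
  Let $u$ be a smooth section of a Hermitian holomorphic vector bundle over a Riemann surface with a conformal metric. Suppose that $|\bar\partial u|\leq A|u|$ and that the curvature is bounded by $A$. There are a constant $A'=A'(A)$ and a $1$--form $\vartheta$ with $|\vartheta|\leq A'$ such that
  \[
    \rd{*}\rd\log|u|\geq\rd\vartheta-A'\vol\quad\text{on }\{u\neq0\}.
  \]
\end{lemma}

\begin{proof}
  Let $\perp$ denote the component Hermitian orthogonal to $u$. Differentiating gives
  \[
    \partial_z\dzb\log|u|^2=2\operatorname{Re}\partial_z\frac{\langle\nabla_{\bar z}u,u\rangle}{|u|^2}
    +\frac{|(\nabla_zu)^\perp|^2-|(\nabla_{\bar z}u)^\perp|^2+\langle[\nabla_{\bar z},\nabla_z]u,u\rangle}{|u|^2}.
  \]
  Take $\vartheta$ to be the appropriate multiple of $\operatorname{Im}\langle\bar\partial u,u\rangle/|u|^2$.
\end{proof}

\begin{cor}\label{max}
  Let $D\subset\C$ be a disc of radius at most one and $B\subset D$ a finite set. Let $u$ be a continuous section of a flat unitary bundle over $\bar D\setminus B$, smooth in the interior, with $|\dzb u|\leq A|u|$. Let $q=\prod_{x\in B}|z-x|^a$ with $a\geq0$. If $q|u|$ is bounded, then $\sup_Dq|u|\lesssim_A\sup_{\partial D}q|u|$.
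\end{cor}

\begin{proof}
  Extend $\vartheta$ by zero and solve $\rd{*}\rd w=A'\vol-\rd\vartheta$ on $D$ by convolution. The function $w$ is continuous and bounded in terms of $A$. The function $\log(q|u|)+w$ is subharmonic away from $B$ and bounded above, so it extends subharmonically over $B$.
\end{proof}

\begin{prop}\label{doubling}
  Let $\fd$ range over a compact set and let $d\in\N$. There is a constant $\Lambda$ such that the following hold for every connected branched cover $\pi\colon\tilde C\to C$ of degree at most $d$ and every non-zero $u\in\ker\pi^*\fd$:
  \begin{enumerate}
  \item $u$ has at most $\Lambda$ zeros.
  \item If $\pi$ is unbranched over a disc $D_{3R}$ in one of finitely many fixed charts, then $\sup_{D_{2R}}|u|\leq\Lambda\sup_{D_R}|u|$ on each sheet.
  \end{enumerate}
\end{prop}

\begin{proof}
  For $a\in\R$ and $t>0$ set $\theta:=\min\{\max\{\log|u|-a,0\},t\}$. Apply Lemma~\ref{log} with the metrics pulled back from $C$, multiply by $\theta$, and integrate by parts. This gives $\|\rd\theta\|_{L^2}^2\lesssim\|\rd\theta\|_{L^2}+t$; hence
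  \begin{equation}\label{energy}
    \|\rd\theta\|_{L^2}^2\lesssim1+t.
  \end{equation}

  The zeros of $u$ are isolated by the similarity principle. Fix $a+t\ll0$ and let $t\to\infty$. Around each zero, $\theta=t$ on a fixed circle and $\theta=0$ on a disc of radius $\gtrsim e^{-t}$. Each zero therefore contributes at least $(2\pi-o(1))t$ to the left-hand side of \eqref{energy}. This proves (1).

  On the given sheet take $a:=\sup_{D_R}\log|u|$ and $t:=\sup_{D_{2R}}\log|u|-a-a_0$, with $e^{a_0}$ the constant in Corollary~\ref{max}. If $t>0$, then $\theta$ vanishes on $D_R$ and attains the value $t$ on every circle of radius between $2R$ and $3R$. The Sobolev inequality on these circles and the Poincar\'e inequality on $D_{3R}$ give $t^2\lesssim\|\rd\theta\|_{L^2}^2$. By \eqref{energy}, $t$ is bounded. This proves (2).
\end{proof}

\begin{cor}\label{genus}
  Let $\fd$ range over a compact set. If $L$ has monodromy group $G$ and $\ker\fd^L$ contains a full solution $s$, then $\#\Br(L)$ is bounded in terms of $\#G$ and $\rk L$.
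\end{cor}

\begin{proof}
  Lift $s$ to the Galois cover with group $G$, and choose a basis $(\lambda_i)$ of the fibre of $L^*$. Over each branch point there is a point fixed by some $g\in G\setminus\{1\}$. The sections $\lambda_i((g-1)s)$ vanish at this point, and one of them is non-zero because $s$ is full. Apply Proposition~\ref{doubling}(1) to these at most $\#G\cdot\rk L$ sections.
\end{proof}

\begin{prop}\label{closed}
  Suppose that $\fd_n\to\fd$, that $L_n$ is irreducible of degree at most $k$, and that $s_n\in\ker\fd_n^{L_n}$ has $\sup|s_n|=1$ in a flat metric. After passing to a subsequence, the monodromy group and $\#\Br(L_n)$ are constant, $\Br(L_n)$ converges to a finite set $P$, and $(L_n,s_n)$ converges on $C\setminus P$ to $(L,s)$ with $L$ of degree at most $k$ and $0\neq s\in\ker\fd^L$. In particular, $\sW_k$ is closed.
\end{prop}

\begin{proof}
  The number of branch points is bounded by Corollary~\ref{genus}. Outside small discs around $P$ there are only finitely many local systems with structure group $G$, so $L_n$ may be assumed to be constant there. Its monodromy group there is a subgroup of $G$, so the degree is still at most $k$. Elliptic estimates give a bounded limit $s$. By Corollary~\ref{max}, the supremum of $|s_n|$ outside the discs is bounded below; hence $s\neq0$.
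\end{proof}

\section{Solutions with poles}

The aim of this section is to compute the codimension of the set of operators which admit a full solution with constrained Laurent coefficients.

\subsection{Laurent coefficients}

Consider $\fd=\dzb+\fa$ on the unit disc, with $\fa$ smooth and $\mathrm{End}_\R(\C^m)$--valued. Let $L$ be a local system on the punctured disc whose monodromy has order dividing $d$, and set $\eps:=1/(2d)$. Holomorphic sections of $\C^m\otimes L$ on annuli have Laurent expansions into homogeneous terms of degree $\alpha\in\frac1d\Z$. For $N\in\N$ let $\cJ$ be the span of the terms with $|\alpha|<N$, and $\cJ^+$ the span of those with $0\leq\alpha<N$. A flat metric on $L$ gives a norm on $\cJ$ by restriction to the unit circle. With $\kappa$ denoting the codimension of the invariants of the monodromy, set
\[
  e:=\dim\cJ^++m\kappa.
\]

Write $z=\exp(t+i\theta)$. Consider finite sums of sections $\exp(\gamma t+i\beta\theta)q(t)w$ with $\gamma,\beta\in\frac1d\Z$, $q$ a polynomial, and $w$ a multi-valued flat section. The operator $\dzb$ replaces $(\gamma,\beta,q)$ by $(\gamma-1,\beta+1,\frac12((\gamma-\beta)q+q'))$. It therefore has a right inverse $I$ raising $\gamma$ by one, normalised by $q(0)=0$ if $\gamma=\beta$. Let $\fa_{2N}$ be the Taylor polynomial of $\fa$ of degree $2N$. For $f\in\cJ$ set
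\[
  Ef:=\sum_{l=0}^{2N}(-I\fa_{2N})^lf.
\]
The operator $E$ commutes with $\Aut(L)$ and depends polynomially on $\fa_{2N}$. If $f$ has degree $\alpha$, then
\begin{equation}\label{E}
  |\fd Ef|\lesssim|z|^N|f|\qquad\text{and}\qquad|Ef-f|\lesssim|z|^{\alpha+1/2}|f|,
\end{equation}
with constants independent of the flat metric.

\begin{lemma}\label{neck}
  Let $M<N$ be a non-negative integer. There is a constant $\Lambda$, depending only on $N,d,m,\rk L$ and a bound on $\|\fa\|_{C^{2N+1}}$, with the following property. Let $0\leq\rho<R\leq1$. If $s$ is a solution on $\rho<|z|<R$ with $|s|\leq|z|^{-M}$ in some flat metric, then there is an $f\in\cJ$ with $|f|\leq(2/R)^\Lambda$ and
  \[
    |s-Ef|\leq(2/R)^\Lambda\bigl(|z|^{N-\eps}+\rho^{N-\eps-M}|z|^{-N+\eps}\bigr)\quad\text{for }\Lambda\rho<|z|<R/\Lambda.
  \]
  If $\rho=0$, then $f$ is unique, and $s$ is bounded if and only if $f\in\cJ^+$.
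\end{lemma}

\begin{proof}
  If $\gamma\notin\frac1d\Z$ and $|\phi|\leq|z|^{\gamma-1}$ on $\C^\times$, then $\dzb v=\phi$ has a solution with $|v|\lesssim|z|^\gamma$. Indeed, diagonalising the monodromy and multiplying by powers of $z$ reduces this to functions and $\gamma\in(-1,0)$, where the Cauchy transform does it.

  For the rest of the proof let $\lesssim$ allow for a fixed power of $2/R$, and set $w_\gamma:=|z|^\gamma+\rho^{N-\eps-M}|z|^{-N+\eps}$. Suppose that $|f|\lesssim1$ and $|s-Ef|\lesssim w_\gamma$; this holds for $f=0$ and $\gamma=-M$. Let $\gamma'\notin\frac1d\Z$ satisfy $\gamma<\gamma'\leq\min\{\gamma+\frac12,N-\eps\}$. By \eqref{E}, $|\dzb(s-Ef)|\lesssim w_\gamma$. Hence $s-Ef=v+h$ with $|v|\lesssim w_{\gamma'}$, $h$ holomorphic, and $|h|\lesssim w_\gamma$.

  Each Laurent term of $h$ obeys the same bound. Estimate the terms with $\alpha\geq N$ on the outer circle and those with $\alpha\leq-N$ on the inner circle, where $w_\gamma\lesssim\rho^{-M}$. After shrinking the annulus by a factor of two at each end, their sum is $\lesssim w_{N-\eps}$. The remaining terms form an $f'\in\cJ$ with $|f'|\lesssim1$ and, by \eqref{E}, $|Ef'-f'|\lesssim w_{\gamma'}$. Therefore $|s-E(f+f')|\lesssim w_{\gamma'}$. Finitely many steps reach $\gamma=N-\eps$.

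  The last assertion holds because $Ef$ and $f$ have the same leading term.
\end{proof}

Let $L$ be a branched local system on a closed surface. The bounded holomorphic sections of $\C\otimes L$ form a vector bundle of degree $-\frac12\sum_p\kappa_p$, because the exponents in $(0,1)$ of a real monodromy are symmetric about $\frac12$. By Riemann--Roch and \eqref{CY}, the index of $\fd^L$ on sections with only terms of degree at least $N$ at each $p\in P$ is
\begin{equation}\label{index}
  -\sum_{p\in P}e_p.
\end{equation}

\subsection{Definable sets}\label{S:definable}

\textbf{Definable} means definable in the structure $\R_{\mathrm{an,exp}}$, which is o-minimal \cite{DM94}. Definable sets include the semialgebraic sets and are closed under first-order constructions. The following facts are used \cite{vdD98}:
\begin{enumerate}
\item Definable maps do not increase dimension. A definable family of sets of dimension at most $a$ over a base of dimension $b$ has dimension at most $a+b$.
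\item The points at which a non-empty definable set $Z$ is not a $C^1$ submanifold of dimension $\dim Z$ form a definable set of smaller dimension.
\item The \textbf{frontier inequality}: $\dim(\bar Z\setminus Z)<\dim Z$ for $Z\neq\varnothing$.
\end{enumerate}
A function is \textbf{constructible} if it is a polynomial in globally subanalytic functions and logarithms of positive such functions. Semialgebraic functions are constructible, and constructible functions are definable.

\begin{theorem}[Cluckers--Miller \cite{CM11,CM12}]\label{integration}
  If $\phi(\eta,w)$ is constructible, then there is a constructible function of $\eta$ which equals $\int\phi(\eta,w)\,\rd w$ whenever $\phi(\eta,\cdot)$ is integrable.
\end{theorem}

\subsection{Transversality}

\begin{definition}
  A family $(\fd_y)_{y\in\sP}$ of real Cauchy--Riemann operators on $V$, parametrised by a separable Banach manifold, is \textbf{flexible} if:
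  \begin{enumerate}
  \item the complex structure of $C$ is given by a smooth map $j\colon\sP\to\sT$, and the coefficients of $\fd_y$ depend smoothly on $y$ in every $C^l$ norm; and
  \item for every $y$, the derivatives of $\fd_y$ along $\ker T_yj$ are $C^\infty$--dense among the real linear operators of order zero.
  \end{enumerate}
\end{definition}

An operator $\fd$ satisfies \textbf{Petri's condition} if the following holds on every disc in $C$. If $s_i$ are $\R$--linearly independent solutions of $\fd s_i=0$, $\zeta_i$ solve the adjoint equation, and $\sum_is_i\otimes\zeta_i$ vanishes pointwise, then all $\zeta_i$ vanish.

\begin{theorem}[{Wendl \cite[\S5]{Wen23}; see \cite[Theorem 1.6.17 and Part 2]{DW23}}]\label{petri}
  In a flexible family, Petri's condition holds outside a subset of infinite codimension.
\end{theorem}

The references prove this for $\infty$--jets of solutions at a given point. The above version follows by using a countable dense set of points, since non-zero solutions do not vanish to infinite order.

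Fix a countable collection of charts, each a disc with a holomorphic coordinate and a trivialisation of $V$. The discs are to form a basis of the topology of $C$, and the collection is to be closed under rotations by rational angles. Working locally on $\sT$, let the coordinates depend smoothly on the complex structure.

A \textbf{type} consists of finitely many disjoint charts indexed by a set $P$, a branched local system $L$ on the complement of their centres, and $N,K\in\N$. There are countably many types. Given a type, set $\Gamma:=\Aut(L)$ and $\cJ:=\bigoplus_p\cJ_p$. Let $\Pol$ be the space of $P$--tuples of $\mathrm{End}_\R(\C^m)$--valued polynomials of degree less than $K$ in each of $\operatorname{Re}z$ and $\operatorname{Im}z$. Moving the punctures within the charts to $x=(x_p)$ gives a local system $L_x$.

\begin{definition}
  A \textbf{marked solution} for $\fd$ is a full solution $s$ with values in some $V\otimes L_x$ such that $s=Ef_p+O(|z-x_p|^{N-\eps})$ near each $x_p$ for some $f\in\cJ$. Its \textbf{data} are
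  \[
    (x,\fp,f)\in\C^P\times\Pol\times\cJ,
  \]
  where $\fp$ consists of the Taylor series of $\fa$ at the points $x_p$, truncated to lie in $\Pol$.
\end{definition}

\begin{prop}\label{count}
  Fix a flexible family and a type. Let $Z\subset\C^P\times\Pol\times\cJ$ be definable and $\Gamma$--invariant. The set of $y\in\sP$ such that $\fd_y$ has a marked solution with data in $Z$ has codimension at least
  \[
    \dim\Pol+\sum_{p\in P}e_p+\dim\Gamma-\dim Z.
  \]
\end{prop}

\begin{proof}
  Locally in $(y,x)$, pull back by a smooth family of diffeomorphisms which makes the punctures and the coordinates $z-x_p$ near them constant. Write $s=\chi Ef+w$, with $\chi$ a cut-off function equal to one near the punctures. Let $w$ range over the space $W^{2,2}$ for cylindrical ends, weighted to impose decay of order $N-\frac32\eps$. By \eqref{E},
  \[
    F(y,x,f,w):=\fd_y^{L_x}(\chi Ef+w)
  \]
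  is a smooth map to the corresponding space $W^{1,2}$. Marked solutions are zeros of $F$. The weight is non-critical, so $\partial_wF$ is Fredholm with the index \eqref{index}.

  Suppose that $\fd_y$ satisfies Petri's condition. Then $F$ and the data map are jointly submersive at every marked solution. To see this, note that the image of the derivative is closed and of finite codimension, and consider a functional annihilating it. By flexibility, it annihilates the effect of every smooth variation $\dot\fa$ of order zero. Its component $\zeta$ along $F$ solves the adjoint equation. Taking $\dot\fa$ supported in a small disc away from the punctures gives $\sum_is_i\otimes\zeta_i=0$ in a flat frame. Since $s$ is full, $\zeta=0$. The other components vanish because $x$, $f$, and the Taylor coefficients of $\fa$ can be varied freely.

  Near these solutions $F^{-1}(0)$ is therefore a Banach manifold on which the data map is a submersion. Its projection to $\sP$ is Fredholm of index $2\#P+\dim\cJ-\sum e_p$. Iterating fact (2) of Section~\ref{S:definable} decomposes $Z$ into finitely many $\Gamma$--invariant $C^1$ submanifolds. The preimage of each projects to $\sP$ with index at most $\dim Z-\dim\Pol-\sum e_p$. The group $\Gamma$ acts freely on this preimage and preserves the projection. Passing to countably many local slices lowers the index by $\dim\Gamma$ and does not change the image. Theorem~\ref{petri} takes care of the remaining $y$.
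\end{proof}

\section{Collisions of branch points}

\begin{definition}\label{limit}
  An operator $\fd$ is a \textbf{collision limit} if there are operators $\fd_n\to\fd$, branched local systems $L_n$ with a fixed monodromy group $G$ and a fixed number $b$ of branch points, and full solutions $s_n\in\ker\fd_n^{L_n}$, such that $\Br(L_n)$ converges to a set $P$ with $\#P<b$.
\end{definition}

\begin{theorem}\label{collision}
  In a flexible family, the collision limits have codimension at least two.
\end{theorem}

The proof occupies this section. Fix sequences as in Definition~\ref{limit}, and set $d:=\#G$ and $\eps:=1/(2d)$. Subsequences are taken without comment, the index $n$ is mostly suppressed, and all estimates are asserted for large $n$. The notation $O(\rho^\infty)$ means smaller than every power of $\rho$.

\subsection{The tree of clusters}

Choose disjoint charts around the points of $P$, and label the branch points $z_1,\dots,z_b$. Within each chart the directions of the differences $z_i-z_j$ converge. After rotating the chart, none of the limits is vertical, and the real parts of the $z_i$ are distinct and in a fixed order. Cut along the vertical rays below the $z_i$. Then $L_n$ is described in the chart by one transition matrix in $G$ for each cut, and outside the charts it agrees with a branched local system $L$ on $C\setminus P$. All of these can be taken to be independent of $n$.

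Define a tree with root $o$ whose other vertices are sets of labels. The children of $o$ are the sets of labels converging to the same point of $P$; they are identified with $P$. For $v\neq o$ let $z_v$ be the branch point with the smallest label in $v$, and $\rho_v$ the diameter of $\{z_i:i\in v\}$. Singletons are leaves. If $\#v\geq2$, arrange that
\[
  \log|z_i-z_j|/\log\rho_v\quad\text{converges in }[1,\infty]\text{ for all }i,j\in v.
\]
Having the limit $\infty$ is an equivalence relation with at least two classes. These are the children of $v$.

Thus $\rho_c=O(\rho_v^\infty)$ for each child $c$ of $v\neq o$, while the distances between different children exceed a fixed power of $\rho_v$. Let $R_c$ be a fixed power of $\rho_v$ which is much smaller than these distances. For a child $c$ of $o$ let $R_c\leq\frac12$ be a small constant. The \textbf{neck} of $v\neq o$ is
\[
  A_v:=\{2\rho_v<|z-z_v|<R_v\}.
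\]
If $v$ is not a leaf, then
\begin{equation}\label{gap}
  2/R_v=\rho_v^{-o(1)}.
\end{equation}
For such $v$, restrict $L_n$ to the disc $D_{R_v}(z_v)$ minus the discs $\bar D_{2\rho_c}(z_c)$ of its children, and extend the result to a local system $L_v$ on $\C\setminus\{z_c\}$. Set $L_o:=L$. The local systems $L_v$, and their identifications with fixed local systems on the necks, are described by fixed matrices and vertical cuts.

\begin{lemma}\label{metrics}
  There are $M_0\in\N$ and flat metrics $h_v$ on the $L_v$, depending on $n$, such that the following hold for every vertex $v$ with parent $u$:
  \begin{enumerate}
  \item $|s_n|_{h_u}\leq|z-z_v|^{-M_0}$ on $A_v$.
  \item If $v$ is not a leaf, then $\rho_v^{M_0}h_u\leq h_v\leq\rho_v^{-M_0}h_u$ on $A_v$.
  \end{enumerate}
  Moreover, if $g_n\in\Aut(L)$ is an isometry from $h_o$ to a fixed flat metric, then $g_ns_n$ subconverges on $C\setminus P$ to a full solution $s_\infty$.
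\end{lemma}

\begin{proof}
  Let $\delta(z)$ be the distance to $\Br(L_n)$, truncated at a small constant. For $\lambda$ in the fibre of $L_n^*$ at $z$ let $\|\lambda\|_z$ be the supremum of $|\lambda(s_n)|$ on the disc of radius $\delta(z)/10$ about $z$. This is a norm because $s_n$ is full. By Proposition~\ref{doubling}(2), applied on the Galois cover along a chain of discs, parallel transport along a path distorts these norms by at most $\Lambda^{1+\ell}$. Here $\Lambda$ is a constant and $\ell$ is the length of the path in the metric $|\rd z|/\delta$.

  A norm which the elements of a finite group distort by at most a factor $A$ is $O(A)$--equivalent to an invariant Euclidean norm, by John's theorem and averaging. For $o$, apply this at a fixed base point and use fixed loops in $C\setminus P$. This gives a flat metric $h_o$ whose dual is uniformly equivalent to $\|\cdot\|_z$ on compact subsets of $C\setminus P$. The upper bound yields the limit $s_\infty$, and the lower bound shows that it is full.

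  For a non-leaf $v\neq o$ use the base point $x_v:=z_v+3i\rho_v$. The monodromy of $L_v$ is generated by loops which run horizontally, descend vertically to $z_c+iR_c$, encircle $z_c$, and return. On the descent $\delta(z)\gtrsim|z-z_c|$, because no limiting direction is vertical. These loops therefore have $\ell=O(|\log\rho_v|)$. Every monodromy is a word of length at most $d$ in them. Hence there is a flat metric $h_v$ whose dual agrees with $\|\cdot\|_{x_v}$ up to a fixed power of $\rho_v$.

  In the same way, $z\in A_v$ is joined to the base point of $u$ by a path with $\ell=O(|\log|z-z_v||)$. Thus $\|\cdot\|_z$ agrees with the dual of $h_u$ up to a fixed power of $|z-z_v|$. This proves (1), and (2) follows by taking $z=x_v$.
\end{proof}

Given $N_v>M_0$, let $\cJ_v$ and $e_v$ be the objects attached to the neck $A_v$ with $N=N_v$. Let $f_v\in\cJ_v$ be the Laurent coefficients of $s_n$ provided by Lemma~\ref{neck}, applied on $A_v$ with the metric of the parent.

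\subsection{Definable approximations}

Let $K\in\N$ and $K':=\lfloor K/b\rfloor$. In each chart write $\fd_n=\dzb+\fa_n$. Choose $K$ nodes in each real variable among the coordinates of the branch points, repeating each at least $K'$ times. Let $\fp_n\in\Pol$ be the tensor product Hermite interpolant of $\fa_n$. Divided differences converge to derivatives, so $\fp_n$ converges to the truncated Taylor series $\fp_\infty$ of the limit $\fa$ at $P$. Moreover,
\begin{equation}\label{hermite}
  |\fa_n-\fp_n|\lesssim|z-z_i|^{K'}\quad\text{for every branch point $z_i$ in the chart}.
\end{equation}
Let $\mathcal H\subset\C^b\times\Pol$ be the semialgebraic set of $\eta=(z_1,\dots,z_b,\fp)$ whose real parts are in the given strict order within each chart. The sequence defines points $\eta_n\in\mathcal H$ whose limit is not in $\mathcal H$. The points $z_v$, the numbers $\rho_v$, and the local systems $L_v$ make sense for every $\eta\in\mathcal H$.

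Call a function of $(\eta,z)$ \textbf{elementary} if it is a finite sum of products of a definable function of $\eta$ and a constructible function of $(\eta,z)$. The term applies to sections through the trivialisation on the cut plane.

\begin{lemma}\label{T}
  Let $v\neq o$ be a non-leaf. Set $\sigma:=\sqrt{\rho_v}$, $D:=D_\sigma(z_v)$, and $W:=\C^m\otimes L_v^*$.
  \begin{enumerate}
  \item The locally square-integrable holomorphic sections of $W$ with a given polynomial growth have a basis which is semialgebraic in $(\eta,z)$.
  \item There is a linear map $T\colon L^2(D,W)\to L^2_{\mathrm{loc}}(\C,W)$ such that $\dzb T\phi=1_D\phi$ away from the $z_c$, $T\phi=o(|z|)$ at infinity, and $\|T\phi\|_{L^2(D)}\leq2\sigma\|\phi\|_{L^2(D)}$ for every flat metric on $L_v$.
  \item If $\phi$ is elementary, then there is an elementary section which agrees with $T\phi$ almost everywhere for every $\eta$ with $\phi\in L^2(D)$.
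  \end{enumerate}
\end{lemma}

\begin{proof}
  If $\xi$ is a section as in (1), then $\prod_c(z-z_c)\cdot\xi$ is locally bounded. Taking the product over its translates by $G$ shows that its components are roots of monic polynomials of degree $d$ whose coefficients are polynomials in $z$ of bounded degree. On the cut plane they are therefore semialgebraic of bounded complexity, and belong to a single semialgebraic family. Being a basis is a first-order condition on members of this family. Semialgebraic choice proves (1).

  Rescale $D$ to the unit disc. H\"ormander's estimate \cite{Hor65} for the flat unitary bundle $W$ over $\C\setminus\{z_c\}$ solves $\dzb\xi=1_D\phi$ with
  \[
    \int_\C|\xi|^2(1+|z|^2)^{-2}\leq\frac12\int_D|\phi|^2.
  \]
  Let $H$ be the finite-dimensional space of holomorphic sections for which the left-hand side is finite. Let $T\phi$ be the solution orthogonal to $H$. Since $\Aut(L_v)$ preserves $H$, its orthogonal complement does not depend on the flat metric. This proves (2).

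  The locally square-integrable holomorphic sections which are $o(|z|)$ at infinity form a vector bundle $\mathcal E$ over $\C P^1$. Sections of its Serre dual are bounded and decay at infinity, so $H^1(\mathcal E)=0$ by the maximum principle. By the Birkhoff--Grothendieck theorem, $\mathcal E(1)$ is a sum of line bundles of non-negative degree. Hence $\mathcal E|_\C$ has a frame $\Phi=o(|z|^2)$, which can be chosen semialgebraically as above. At the $z_c$ the bundle $\mathcal E$ is generated by terms of degree in $(-1,0]$. Thus $\Phi^{-1}$ is locally bounded and $\Phi\in L^q_{\mathrm{loc}}$ for some $q>2$. It follows that
  \[
    T_0\phi(z):=\frac1\pi\Phi(z)\int_D\frac{\Phi(w)^{-1}\phi(w)}{z-w}\,\vol(w)
  \]
  is a solution of finite weighted norm. $T\phi$ is obtained from $T_0\phi$ by subtracting its orthogonal projection to $H$. This involves only integrals of elementary functions and the inverse of a Gram matrix depending on $\eta$. Theorem~\ref{integration} proves (3).
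\end{proof}

\subsection{Constraints on the Laurent coefficients}

The following is the heart of the argument. It says that each branch point imposes $m$ conditions on $f_v$, and that these are definable up to a negligible error.

\begin{prop}\label{constraints}
  Let $v\neq o$ be a vertex with parent $u$. For every sufficiently large $N_v$, and then every sufficiently large $K$, there is a definable family of linear subspaces $\cC_v(\eta)\subset\cJ_v$, $\eta\in\mathcal H$, with
  \[
    \dim\cC_v(\eta)\leq e_v-m\cdot\#v\qquad\text{and}\qquad\dist_{h_u}\bigl(f_v,\cC_v(\eta_n)\bigr)\leq\rho_v.
  \]
  The family depends only on the tree, the order of the cuts, the transition matrices, and finitely many integers.
\end{prop}

\begin{proof}
  If $v$ is a leaf, then $s_n$ is bounded near $z_v$ and $\kappa_v\geq1$, so $\cC_v:=\cJ_v^+$ works. Otherwise, assume by induction that $N_c$ and $\cC_c$ have been found for the children $c$ of $v$. Set
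  \[
    N:=N_v,\quad\rho:=\rho_v,\quad\sigma:=\sqrt\rho,\quad\tau:=\rho^{2dN},\quad Q:=\prod_c(z-z_c)^{N_c}.
  \]
  Let $D,W,T$ be as in Lemma~\ref{T}, and take all norms with respect to $h_v$. The letter $M$ denotes exponents which may change from line to line and depend on the $N_c$, \emph{but not on $N$ or $K$}. Multiplicative constants are absorbed by taking $n$ large.

  \step{1}{Solutions of the adjoint equation.}

  Let $\cK$ be the space of locally square-integrable holomorphic sections $\xi_0$ of $W$ with $\xi_0/Q=o(|z|^{N-1})$ at infinity. The forms $Q^{-1}\xi_0\,\rd z$ are the sections of the Serre dual of a bundle $\mathcal F$ over $\C P^1$. It consists of the sections of $\C^m\otimes L_v$ with degrees at least $N_c$ at $z_c$ and at most $-N$ at infinity. By the maximum principle, $H^0(\mathcal F)=0$.

  The bundle of bounded sections has real Euler characteristic $2m\rk L-m\kappa_v-m\sum_c\kappa_c$. Passing to $\mathcal F$ lowers this by $\dim\cJ_c^+$ at $z_c$, and by $2m(\rk L-\kappa_v)+\dim\cJ_v-\dim\cJ_v^+$ at infinity. Therefore
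  \begin{equation}\label{RR}
    \dim\cK=\dim\cJ_v-e_v+\sum_ce_c.
  \end{equation}

  Denote the complex bilinear pairing of $W$ with $\C^m\otimes L_v$ by a dot, and let $\fa_n^t$ be the transpose of $\fa_n$ with respect to its real part. The endomorphism $\fb:=1_DQ\fa_n^tQ^{-1}$ is uniformly bounded. Hence $T\fb$ has norm $O(\sigma)$ on $L^2(D)$. For $\xi_0\in\cK$ set
  \[
    \xi:=\sum_{l=0}^\infty(T\fb)^l\xi_0,\qquad\zeta:=\xi/Q,\qquad\|\xi\|:=\max_{\partial D}|\xi|.
  \]
  Then $\dzb\zeta=\fa_n^t\zeta$ on $D\setminus\{z_c\}$. Outside $D$, $\zeta$ is holomorphic and $o(|z|^{N-1})$.

  The pull-back of $\xi\,\rd z$ by $z-z_c=w^d$ is square-integrable and solves a Cauchy--Riemann equation with bounded coefficients, so it is bounded. Thus $\xi=O(|z-z_c|^{-1+2\eps})$, and Corollary~\ref{max} gives
  \begin{equation}\label{xi}
    |\xi|\lesssim\|\xi\|\prod_c\bigl(\sigma/|z-z_c|\bigr)^{1-2\eps}\quad\text{on }D.
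  \end{equation}
  In particular, $\xi_0\mapsto\|\xi\|$ is a norm on $\cK$. Since the $z_c$ are separated by a power of $\rho$,
  \begin{equation}\label{zeta}
    \|\xi_0\|_{L^2(D)}\leq2\|\xi\|_{L^2(D)}\leq\rho^{-M}\|\xi\|,\qquad
    |\zeta|\leq\rho^{-M}|z-z_c|^{-N_c-1+2\eps}\|\xi\|\ \text{ on }D_{R_c}(z_c).
  \end{equation}

  Let $[\zeta,s]_{c,r}$ be the average over $r'\in[r/2,r]$ of $\operatorname{Im}\oint_{|z-z_c|=r'}\zeta\cdot s\,\rd z$, and likewise for $v$. For $f\in\cJ_v$ and $\phi_c\in\cJ_c$ define
  \[
    \Omega\bigl(\xi_0;f,(\phi_c)\bigr):=[\zeta,Ef]_{v,\sigma}-\sum_c[\zeta,E\phi_c]_{c,\tau}.
  \]

  \step{2}{If $f_c'\in\cC_c(\eta_n)$ is the point closest to $f_c$, then
  $|\Omega(\xi_0;f_v,(f_c'))|\leq\rho^{N/2-M}\|\xi\|$.}

  Since $\operatorname{Re}\dzb(\zeta\cdot s_n)=0$, Stokes' theorem gives $[\zeta,s_n]_{v,\sigma}=\sum_c[\zeta,s_n]_{c,\tau}$. On the outer annulus, Lemma~\ref{neck}, \eqref{gap}, and Lemma~\ref{metrics}(2) give $|s_n-Ef_v|\leq\rho^{N/2-M}$. Also, $|\zeta|\leq\rho^{-M}\|\xi\|$ there, by \eqref{xi}.

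  On the annulus about $z_c$, Lemma~\ref{neck} gives $|s_n-Ef_c|\leq\rho^{-M}\tau^{N_c-\eps}+O(\rho^\infty)$, because $\rho_c=O(\rho^\infty)$ and $N_c>M_0$. By \eqref{zeta}, the resulting error is at most $\rho^{-M}\tau^\eps\|\xi\|=\rho^{N-M}\|\xi\|$. Finally, $|f_c-f_c'|\leq\rho_c$, so replacing $f_c$ by $f_c'$ costs $O(\rho^\infty)\|\xi\|$.

  \step{3}{If $N>b+\deg Q$, then for every $\xi_0\in\cK$ there is an $f\in\cJ_v$ with $|f|=1$ and $\Omega(\xi_0;f,0)\geq\rho^b\|\xi\|$.}

  Otherwise there is a sequence of counterexamples with $\|\xi\|=1$. Identify the Euclidean local systems on the necks $A_v$ isometrically with a fixed one. The sections $\xi(z_v+\sigma z)$ are $O(|z|^{-b})$ for $4\sigma\leq|z|\leq1$, by \eqref{xi}. They are $O(|z|^{N+\deg Q})$ for $|z|\geq1$, by the maximum principle. Their $\dzb$--derivatives tend to zero locally uniformly. They therefore subconverge locally uniformly on $\C^\times$ to a non-zero holomorphic section.

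  It follows that $\sigma^{\deg Q}\zeta(z_v+\sigma z)$ converges to a non-zero sum of terms of degrees $\beta\in[-b-\deg Q,N-1)$. Choose a non-zero term, and a unit homogeneous $f$ of degree $\alpha=-1-\beta$ pairing positively with it. Since $|\alpha|<N$, $f\in\cJ_v$. By \eqref{E},
  \[
    [\zeta,Ef]_{v,\sigma}\gtrsim\sigma^{\alpha+1-\deg Q}\geq\sigma^b\gg\rho^b.
  \]
  This is a contradiction.

  \step{4}{Construction of $\cC_v$.}

  Define $\Omega'$ in the same way as $\Omega$, but replace $\fa_n$ by the polynomial $\fp$ and retain only the terms with $l<K'$ in the series for $\xi$. This makes sense on the semialgebraic set of $\eta\in\mathcal H$ for which the annuli lie relative to the cuts as they do for $\eta_n$. The sections $Ef$ are constructible. By Lemma~\ref{T} and Theorem~\ref{integration}, the matrix of $\Omega'$ in a semialgebraic basis of $\cK$ is a definable function of $\eta$. It does not involve the metrics $h_v$.

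  At $\eta_n$, the operators $E$ are unchanged once $K'$ is large. By \eqref{hermite} and \eqref{zeta}, $\xi$ changes by at most $\sigma^{K'}\rho^{-M}\|\xi\|$ in $L^2(D)$. The pairings are area integrals over annuli whose radii are powers of $\rho$ independent of $K$, and $|f_v|+\sum_c|f_c'|\leq\rho^{-M}$. If $K$ is large in terms of $N$, then Steps 2 and 3 therefore hold for $\Omega'$, up to a factor of two. Set
  \[
    \cC_v(\eta):=\bigl\{f\in\cJ_v:\Omega'(\,\cdot\,;f,(\phi_c))=0\text{ for some }\phi_c\in\cC_c(\eta)\bigr\}.
  \]

  By Step 3 and duality, at $\eta_n$ the map $f\mapsto\Omega'(\,\cdot\,;f,0)$ from $\cJ_v$ to $\cK^*$ is surjective, and the image of the unit ball contains the ball of radius $\rho^b/2$. By surjectivity and \eqref{RR},
  \[
    \dim\cC_v(\eta_n)\leq\dim\cJ_v+\sum_c(e_c-m\cdot\#c)-\dim\cK=e_v-m\cdot\#v.
  \]
  Set $\cC_v(\eta):=0$ wherever this inequality fails or $\Omega'$ is not defined. By Step 2, a change of $f_v$ of size at most $\rho^{N/2-M}$ moves it into $\cC_v(\eta_n)$. By Lemma~\ref{metrics}(2), the same holds in the metric $h_u$, with a larger $M$. Since $M$ does not depend on $N$, this is at most $\rho$ for large $N$.
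\end{proof}

\subsection{Proof of Theorem~\ref{collision}}

Apply Proposition~\ref{constraints} to the children $p\in P$ of the root, with common values of $N$ and $K$. Together with the charts and $L$ these define a type. The set
\[
  Y:=\Bigl\{(\eta,gf):\eta\in\mathcal H,\ g\in\Gamma,\ f\in\bigoplus_{p\in P}\cC_p(\eta)\Bigr\}\subset\C^b\times\Pol\times\cJ
\]
is definable and $\Gamma$--invariant. The scalars in $\Gamma$ preserve the $\cC_p(\eta)$; hence
\[
  \dim Y\leq2b+\dim\Pol+\sum_pe_p-mb+\dim\Gamma-1.
\]
Embed $\C^P$ in $\C^b$ by placing all the labels of $p$ at $x_p$, and set $Z:=\bar Y\cap(\C^P\times\Pol\times\cJ)$. Since $\#P<b$, $Z$ is disjoint from $Y$. By the frontier inequality and $m\geq2$,
\[
  \dim Z\leq\dim\Pol+\sum_pe_p+\dim\Gamma-2.
\]

Let $g_n$ and $s_\infty$ be as in Lemma~\ref{metrics}. Since the $R_p$ are constant, Lemma~\ref{neck} shows that $g_n(f_p)_{p\in P}$ is bounded, and that any limit $f_\infty$ satisfies $s_\infty=Ef_{\infty,p}+O(|z-p|^{N-\eps})$ near $p$. Thus $s_\infty$ is a marked solution for $\fd$ with data $(P,\fp_\infty,f_\infty)$. By Proposition~\ref{constraints} and $\rho_p\to0$, these data lie in $Z$. Only countably many sets $Z$ arise. Proposition~\ref{count} finishes the proof. \qed

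\section{The wall of failure of $k$--rigidity}\label{S:wall}

This section deduces Theorems~\ref{A} and~\ref{B} from the following.

\begin{theorem}\label{regular}
  For every flexible family and every $k\in\N$, $\{y\in\sP:\fd_y\in\sW_k\}$ is a regular wall.
\end{theorem}

\subsection{The exceptional set}

For a branched local system $L$ set
\[
  \iota(L):=\dim\Aut(L)+\sum_{p\in\Br(L)}(m\kappa_p-2)\geq1.
\]
If $\iota(L)=1$, then $L$ is irreducible, $\Aut(L)=\R^\times$, and the monodromy at each branch point $p$ is a reflection. For $s\in\ker\fd^L$ let $s_{p,1/2}$ be its Laurent term of degree $\frac12$ at $p$. By Lemma~\ref{neck} with $N=2$ and elliptic estimates, $\partial_zs-\partial_zs_{p,1/2}$ and $\dzb s$ are bounded near $p$.

Let $\sB$ be the set of operators $\fd$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $\fd$ violates Petri's condition or is a collision limit.
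\item[(b)] $\ker\fd^L$ contains a full solution for some $L$ with $\iota(L)\geq2$.
\item[(c)] For some $L$ with $\iota(L)=1$ there is a non-zero $s\in\ker\fd^L$ with $s_{p,1/2}=0$ at some $p\in\Br(L)$.
\item[(d)] For some $L$ with $\iota(L)=1$ there are a non-zero $s\in\ker\fd^L$, a solution $\dot s\notin\R s$, and numbers $a_p\in\C$ such that $\dot s+a_p\partial_zs$ is bounded near every $p\in\Br(L)$.
\end{enumerate}

\begin{prop}\label{exceptional}
  In a flexible family, $\sB$ has codimension at least two.
\end{prop}

\begin{proof}
  Theorems~\ref{petri} and~\ref{collision} deal with (a). Take $P=\Br(L)$ and $Z_0:=\C^P\times\Pol\times\bigoplus_p\cJ_p^+$. For $Z_0$, Proposition~\ref{count} gives the codimension $\iota(L)$. This deals with (b). In case (c) the data lie in a proper linear subspace of $Z_0$.

  In case (d), $(s,\dot s)$ is a full solution for $L\oplus L$, and $\iota(L\oplus L)=4+2\#P$. The polar part of its Laurent coefficients at $p$ is $(0,-a_p\partial_zs_{p,1/2})$. Data of this form make up a semialgebraic set of dimension at most $\dim Z_0+2\#P$, where $Z_0$ now refers to $L\oplus L$. This set is invariant under the triangular subgroup of $\Gamma=\mathrm{GL}(2,\R)$, so its saturation under $\Gamma$ has dimension at most $\dim Z_0+2\#P+1$. The codimension is therefore at least three.
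\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
  By Propositions~\ref{closed} and~\ref{exceptional}, it suffices to prove that the wall is a hypersurface near every $y$ with $\fd_y\in\sW_k\setminus\sB$. Choose an irreducible $L$ of degree at most $k$ and a non-zero $s\in\ker\fd_y^L$. Since (b) fails, $\iota(L)=1$. Moreover, $(L,\R s)$ is unique: a second pair would give a full solution for a direct sum, whose automorphism group has dimension at least two.

  Let $\mathscr E$ be the space of triples $(y',x,\R s')$ near $(y,\Br(L),\R s)$ with $0\neq s'\in\ker\fd_{y'}^{L_x}$. By the proof of Proposition~\ref{count}, it is a smooth Banach manifold whose projection to $\sP$ has index $-1$. A tangent vector in the kernel of the projection moves the branch points with some velocities $a_p$. Differentiating $s'$ at fixed points of $C$ gives a solution $\dot s$ for $\fd_y$ with $\dot s+a_p\partial_zs$ bounded near $p$. Since (d) fails, $\dot s\in\R s$. Since (c) fails, $a_p=0$. The tangent vector therefore vanishes. After shrinking, $\mathscr E$ embeds in $\sP$ as a hypersurface contained in the wall.

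  It remains to show that there is nothing else nearby. Let $y_n\to y$ be points of the wall, and choose $(L_n,s_n)$ as in Proposition~\ref{closed}. Since (a) fails, the branch points do not collide. The limiting local system is therefore irreducible, and the limit is $(L,\R s)$ by uniqueness. Lemma~\ref{neck} with $\rho=0$ bounds the remainders $s_n-Ef_n$ uniformly at the order $N-\eps$, so they converge in the norm with weight $N-\frac32\eps$. Hence $y_n$ lies in the image of $\mathscr E$ for large $n$.
\end{proof}

\subsection{Proofs of Theorem~\ref{A} and Theorem~\ref{B}}\label{S:paths}

Floer's norms $\sum_l\epsilon_l\|\cdot\|_{C^l}$, with $\epsilon_l$ decreasing rapidly enough, define Floer spaces. Any given $C^\infty$--convergent sequence of smooth paths converges as a sequence of $C^2$ paths in one of them.

\begin{proof}[Proof of Theorem~\ref{A}]
  (1) is a special case of Theorem~\ref{regular}. Call a smooth path good if it avoids $\sB$, has its end points outside $\sW_k$, and is transverse to $\sW_k$. Transversality means that the velocity is not the projection of a solution of the linearised equation for $\mathscr E$, so it does not depend on the Floer space. By the Sard--Smale theorem, a generic translate of any smooth path by an element of a suitable Floer space is good. Good paths are thus dense.

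  The crossing times of a good path form a closed discrete set, hence a finite set. If a sequence of smooth paths converges to a good path, choose a Floer space in which it converges. The wall is closed and is a hypersurface near each crossing, so the paths eventually have the same number of crossings as their limit. Every good path therefore has a $C^\infty$--neighbourhood of paths with finitely many crossings. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
  The Cayley transform identifies $\sJ(X,\omega)$ with an open subset of a space of smooth sections. Intersect it with a Floer space. The pairs $(J,C)$, with $C$ a connected embedded $J$--holomorphic curve, form a separable Banach manifold $\sM$, and the projection $\Pi\colon(J,C)\mapsto J$ is Fredholm of index zero.

  Locally on $\sM$, a Teichm\"uller slice and an identification of the normal bundles turn the normal operators into a flexible family; cf.~\cite[\S6]{Wen23}. Indeed, a smooth variation $\dot J$ which vanishes along $C$ changes the normal operator by the normal part of $\xi\mapsto\frac12(\nabla_\xi\dot J)\circ j$, and every operator of order zero arises in this way. These variations are limits of tangent vectors to $\sM$ which fix $j$, because a dense subspace has dense intersection with every closed subspace of finite codimension.

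  By Theorem~\ref{regular}, the curves which are not $k$--rigid form a regular wall in $\sM$. By the Sard--Smale theorem, a dense set of paths avoids $\Pi(\sB)$ and is transverse to the restriction of $\Pi$ to the smooth part of this wall. For these paths $\sW_{A,k}(\mathbf J)$ is closed and discrete. Given $\Lambda\in\N$, the curves with area at most $\Lambda$ and normal injectivity radius at least $1/\Lambda$ form a space which is proper over $\sJ(X,\omega)$. As in the previous proof, there is therefore an open and dense set of paths for which only finitely many elements of $\sW_{A,k}(\mathbf J)$ obey these bounds. Intersecting over $\Lambda$, $A$, and $k$ proves (1).

  Along a generic path all simple curves are embedded and pairwise disjoint \cite[Theorem 2.4.3]{DW23}. Curves in the class $A$ have bounded area. A sequence of them therefore subconverges, as currents and in the Hausdorff distance, to a pseudo-holomorphic cycle with connected support \cite{DW21,DIW21}. This cycle is a multiple $\ell C$ of an embedded curve. If $\ell=1$, then the convergence is smooth by Allard's theorem \cite[\S2]{DIW21}. By (1), this is impossible for distinct elements of $\sW_{A,k}(\mathbf J)$. Hence $\ell\geq2$ and $A=\ell[C]$. This proves (2).
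\end{proof}

\section{Covers of unbounded degree}\label{S:infinite}

This section proves Theorem~\ref{C} by finding two operators whose twists have opposite signs for infinitely many local systems. The \textbf{sign} of an invertible real Cauchy--Riemann operator compares the tautological orientation of its determinant line with the complex orientation transported from a Dolbeault operator. It is locally constant and multiplicative under direct sums.

Let $S$ be a theta characteristic of $C$ with a Hermitian metric. Define an antilinear isomorphism $\gamma\colon S\to S\otimes_\C\overline K_C$ by $\langle\beta,\gamma s\rangle\vol=\beta\cdot s$, and set $\fd_S:=\bar\partial+\gamma$. The idea behind the next lemma is due to Taubes \cite{Tau96}, and the sign computation to Lee and Parker \cite{LP07}.

\begin{lemma}\label{theta}
  For every flat Euclidean bundle $L$ over $C$, $\|s\|_{W^{1,2}}\lesssim\|\fd_S^Ls\|_{L^2}$ with a constant independent of $L$. If $L$ has rank one, then $\fd_S^L$ has the sign $(-1)^{h^0(S\otimes L)}$.
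\end{lemma}

\begin{proof}
  If $s$ is a section of $S\otimes L$, then $s\cdot s$ is a $(1,0)$--form and $2\bar\partial s\cdot s=\rd(s\cdot s)$. By Stokes' theorem,
  \[
    \|(\bar\partial+t\gamma)s\|_{L^2}^2=\|\bar\partial s\|_{L^2}^2+t^2\|\gamma s\|_{L^2}^2.
  \]
  This gives the estimate, and invertibility for all $t>0$. Moreover, $\gamma$ induces an antilinear isomorphism $\ker\bar\partial\to\operatorname{coker}\bar\partial$. Its determinant has the sign $(-1)^{h^0(S\otimes L)}$, and this is the sign of $\bar\partial+t\gamma$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
  Let $S_0\neq S_1$ be theta characteristics. The parity of $h^0(S_0\otimes\chi)$ is a quadratic function of $\chi\in H^1(C;\Z/2)$ whose polarisation is the intersection form \cite{Mum71}. Hence there is a Euclidean line bundle $\chi$ such that $h^0(S_0\otimes\chi)+h^0(S_1\otimes\chi)$ is odd. By \eqref{CY}, $V\cong S_i\oplus S_0^{\oplus(m-1)}$ as smooth bundles. Set
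  \[
    \fd_i:=\fd_{S_i}\oplus\fd_{S_0}^{\oplus(m-1)}\in\CR(V)\qquad(i=0,1).
  \]

  Since the genus is at least two, $\pi_1(C)$ surjects onto the free group $F_2$, and hence onto every alternating group. For even $l\geq4$ let $L_l$ be the tensor product of $\chi$ with the local system given by the standard representation of the alternating group on $l$ letters. It is irreducible and has the odd rank $l-1$. Since $\mathrm{Hom}(F_2,\mathrm{SO}(l-1))$ is connected, $L_l$ deforms to $\chi^{\oplus(l-1)}$ through flat Euclidean bundles. By Lemma~\ref{theta}, $\fd_0^{L_l}$ and $\fd_1^{L_l}$ have opposite signs. By the uniform estimate, this persists on neighbourhoods of $\fd_0$ and $\fd_1$ which do not depend on $l$.

  Every path between these neighbourhoods thus has, for each $l$, a time at which the twist by $L_l$ has a kernel. For $l\neq l'$, the operators for which both twists have a kernel form a closed subset of $\sB$, by condition (b). A generic path avoids these sets, so the times are distinct. This proves (1).

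  By \cite{Don96}, $X$ contains a connected embedded symplectic surface $C$ of genus at least two. Give it a hyperelliptic complex structure. Then $S_0\neq S_1$ can be chosen with $h^0(S_0)=h^0(S_1)=0$. In this case $\fd_0$ and $\fd_1$ are joined by a smooth path $(\fd_t)$ of invertible operators on $NC$: scale $\gamma$ to zero in the first summand, move from $S_0$ to $S_1$ in the complement of the theta divisor, and scale $\gamma$ back.

  Choose a tamed $J$ which makes $C$ holomorphic. Changing its normal derivative along $C$, as in the proof of Theorem~\ref{B}, and cutting off close to $C$ gives a path of tamed $J_t$ with normal operators $\fd_t$. Since these are invertible, every nearby path has a family of curves $C_t$ in the class $A:=[C]$ with nearby normal operators. The preceding argument applies to this family, with Proposition~\ref{exceptional} used on $\sM$. This proves (2).
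\end{proof}

\end{document}
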